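# Averaging for discontinuous systems without a Poincaré map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the averaging theorem of Llibre, Novaes and Teixeira on periodic solutions of discontinuous differential systems. We apply the Brouwer degree to an explicit Euler scheme, obtain closed approximate orbits, and take a limit. Beyond calculus, the proof uses only dominated convergence, the Arzelà–Ascoli theorem and the basic properties of the degree. It needs no regularization and no existence, uniqueness or continuous-dependence theorem for differential equations. It also shows that the Lipschitz hypothesis can be dropped, and that the crossing hypothesis can be replaced by the condition that the averaged function be defined.

## 1. The theorem and its known proofs

### Setting

Let $D\subset\mathbb R^n$ be open. Let
$$F_1,F_2:\mathbb R\times D\to\mathbb R^n,\qquad R_1,R_2:\mathbb R\times D\times(-\varepsilon_0,\varepsilon_0)\to\mathbb R^n,\qquad h:\mathbb R\times D\to\mathbb R$$
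be continuous and $T$-periodic in $t$. Consider
$$x'=\varepsilon\big(F_1+\operatorname{sign}(h)F_2\big)+\varepsilon^2\big(R_1+\operatorname{sign}(h)R_2\big).\tag{1}$$

Put $\Sigma=h^{-1}(0)$ and $G^\pm_\varepsilon=F_1\pm F_2+\varepsilon(R_1\pm R_2)$. Let $G_\varepsilon$ equal $G_\varepsilon^+$ where $h\ge0$ and $G_\varepsilon^-$ where $h<0$. The choice made on $\Sigma$ will not matter. Then (1) reads $x'=\varepsilon G_\varepsilon(t,x)$, and its *averaged function* is
$$f(z)=\int_0^T G_0(t,z)\,dt .$$

As in [1], solutions follow Filippov's convention. Let $\mathcal G_\varepsilon(t,x)$ be the singleton $\{G_\varepsilon(t,x)\}$ off $\Sigma$, and the segment joining $G^-_\varepsilon(t,x)$ to $G^+_\varepsilon(t,x)$ on $\Sigma$. A *solution* is a locally absolutely continuous function with $x'(t)\in\varepsilon\,\mathcal G_\varepsilon(t,x(t))$ for almost every $t$.

When $h$ is $C^1$, a point of $\Sigma$ is a *crossing point* if the two numbers
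$$L^\pm_\varepsilon=\partial_th+\varepsilon\langle\nabla_xh,G^\pm_\varepsilon\rangle$$
are both positive or both negative there.

The following statement combines the two main theorems of [1].

**Theorem 1 (Llibre–Novaes–Teixeira).** *Let $h$ be $C^1$ with $0$ as a regular value, and let $F_1,F_2,R_1,R_2,h$ be locally Lipschitz in $x$. Let $C\subset D$ be open and bounded, and assume one of the following.*

- **(A)** *For $|\varepsilon|$ small, every orbit starting in $C$ meets $\Sigma$ only at crossing points.*
- **(B)** *The same holds for small $\varepsilon>0$, and for each $z\in C$ the zeros of $h(\cdot,z)$ are isolated.*

*Let $a\in C$ have an open neighbourhood $U\subset C$ such that $a$ is the only zero of $f$ in $\overline U$ and $\deg(f,U,0)\ne0$. Then for all small $\varepsilon\neq0$ (with $\varepsilon>0$ in case (B)), system (1) has a $T$-periodic solution $x_\varepsilon$, and $x_\varepsilon(0)\to a$ as $\varepsilon\to0$.*

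Hypothesis (A) includes $\varepsilon=0$. The statement in [1] writes "$|\varepsilon|>0$", but the remark following the two theorems specifies that $\varepsilon=0$ is included, and the proof there uses this. Section 5 shows that the theorem would be false otherwise.

### Previous proofs

I know two published routes to this result.

1. **Regularization.** The original proof [1] replaces the sign function by a ramp of width $\delta$ and applies the averaging theorem of Buică and Llibre [2] to the resulting Lipschitz system. It then lets $\delta\to0$. This involves Filippov's uniqueness theorem and the convergence of the regularized Poincaré maps to that of (1). It also requires a range of $\varepsilon$ independent of $\delta$.

2. **The Poincaré map of (1).** Llibre, Mereu and Novaes [3] avoid regularization, and also treat several zones and second order. They use the crossing and Lipschitz hypotheses to obtain a well-defined continuous Poincaré map, expand it in $\varepsilon$, and apply the degree. The method is developed further in [4]. This is the simplest earlier proof that I know, and [3] is still the version quoted in applications [5].

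There are also related results that use heavier tools. Novaes and Silva [6] and Novaes [7] dispense with uniqueness by using coincidence degree in a function space. They require continuity in $x$ for almost every $t$, which in general fails for (1) when the switching times depend on $x$. The recent abstract method of Mawhin and Novoa [8] requires a $C^1$ averaged equation with a nondegenerate zero. Periodic problems without uniqueness, and for differential inclusions, can be treated by degree theory for set-valued maps; see Fečkan [9] and Górniewicz [10].

### What is new

The contribution of this note is a short elementary proof of the following theorem, which contains Theorem 1. It assumes only the continuity and periodicity stated at the outset.

**Theorem 2.** *Assume that*
$$\text{for each } z\in D,\qquad h(t,z)\ne0\ \text{ for almost every } t.\tag{N}$$
*Then $f$ is continuous. Suppose that $V$ is a bounded open set with $\overline V\subset D$, that $f\neq0$ on $\partial V$, and that $\deg(f,V,0)\ne0$. Then for all small $\varepsilon\ne0$, system (1) has a $T$-periodic solution $x_\varepsilon$ with $x_\varepsilon(0)\in\overline V$, and $f(x_\varepsilon(0))\to0$ as $\varepsilon\to0$.*

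In [1], $\operatorname{sign}(0)$ is left undefined. So (N) says exactly that the integrand of $f(z)$ is defined almost everywhere.

The idea is that $G_\varepsilon(t,z)$ is discontinuous in $z$, but its integral over any time interval is continuous in $z$. An Euler scheme that freezes the state and integrates exactly in time therefore depends continuously on its initial point. This is true whether or not (1) has a flow.

The separate devices are classical. Freezing the slow variable is standard in averaging. Step 3 below is the convexity argument from Filippov's existence proof [11, §7], written out in full. Euler iterates have been used to find periodic solutions of continuous equations, for example by J. P. F. Teixeira [12]. I expect that Theorem 2 could also be extracted from set-valued degree theory, so the novelty claimed is the proof.

We use two textbook properties of the Brouwer degree [13, Chapter 1]. In both, $V$ is bounded and open and $f,g:\overline V\to\mathbb R^n$ are continuous.

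- **Rouché property.** If $|g-f|<|f|$ on $\partial V$ and $\deg(f,V,0)\ne0$, then $g$ has a zero in $V$. Indeed, the linear homotopy from $f$ to $g$ does not vanish on $\partial V$.
- **Excision.** If an open set $W\subset V$ contains all zeros of $f$ in $\overline V$, then $\deg(f,W,0)=\deg(f,V,0)$.

## 2. Proof of Theorem 2

We begin with an observation. Let $u_k$ be step functions on $[0,T]$, with values in a fixed compact subset of $D$, that converge pointwise to a constant $z$. Let $\varepsilon_k\to\varepsilon$ in $(-\varepsilon_0,\varepsilon_0)$. Then for every interval $I\subset[0,T]$,
$$\int_I G_{\varepsilon_k}(t,u_k(t))\,dt\longrightarrow\int_I G_\varepsilon(t,z)\,dt.\tag{2}$$
Indeed, if $h(t,z)\ne0$, then $h(t,u_k(t))$ has the sign of $h(t,z)$ for large $k$, so the integrands converge at $t$. By (N) this covers almost every $t$. The integrands are uniformly bounded, so dominated convergence gives (2). Taking the $u_k$ constant shows that $f$ is continuous.

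Choose $r>0$ such that the compact set $K=\{x:\operatorname{dist}(x,\overline V)\le r\}$ lies in $D$. Let $M$ bound $|G_\varepsilon^\pm|$ on $\mathbb R\times K$ for $|\varepsilon|\le\varepsilon_0/2$. From now on, $0<|\varepsilon|\le\varepsilon_0/2$ and $|\varepsilon|MT\le r$.

**Step 1: Euler curves.** Let $N\ge1$ and $t_j=jT/N$. For $z\in\overline V$, define $y:[0,T]\to K$ by
$$y(0)=z,\qquad y(t)=y(t_j)+\varepsilon\int_{t_j}^tG_\varepsilon\big(s,y(t_j)\big)\,ds\quad\text{for } t_j\le t\le t_{j+1}.$$
By induction on $j$, the curve $y$ is $|\varepsilon|M$-Lipschitz on $[0,t_j]$. Hence it stays in $K$ and the recursion can be continued. By (2) and induction, each $y(t_j)$ depends continuously on $z$.

Let $u$ be the step function equal to $y(t_j)$ on $[t_j,t_{j+1})$, with $u(T)=y(T)$. Then
$$f_{N,\varepsilon}(z):=\frac{y(T)-z}{\varepsilon}=\int_0^TG_\varepsilon(t,u(t))\,dt$$
is a continuous function of $z\in\overline V$.

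**Step 2: closed Euler curves.** We claim that
$$\omega(\varepsilon):=\sup_{N\ge1}\ \max_{z\in\overline V}\,|f_{N,\varepsilon}(z)-f(z)|\longrightarrow0\qquad\text{as }\varepsilon\to0 .$$
Otherwise there are $\varepsilon_k\to0$, integers $N_k$, and points $z_k\to z$ in $\overline V$ for which $|f_{N_k,\varepsilon_k}(z_k)-f(z_k)|$ is bounded away from $0$. The corresponding step functions satisfy $|u_k-z_k|\le|\varepsilon_k|MT$, so $u_k\to z$. By (2), both $f_{N_k,\varepsilon_k}(z_k)$ and $f(z_k)$ tend to $f(z)$, a contradiction.

Fix any $\varepsilon$ so small that $\omega(\varepsilon)<\min_{\partial V}|f|$. By the Rouché property, $f_{N,\varepsilon}$ has a zero $z_N\in V$ for every $N$. The Euler curve $y_N$ starting at $z_N$ satisfies
$$y_N(T)=y_N(0)=z_N,\qquad |f(z_N)|\le\omega(\varepsilon).$$

**Step 3: the limit.** By Arzelà–Ascoli, a subsequence of $(y_N)$ converges uniformly to a Lipschitz curve $x:[0,T]\to K$, and
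$$x(T)=x(0)\in\overline V,\qquad |f(x(0))|\le\omega(\varepsilon).$$
Along this subsequence the step functions $u_N$ also converge uniformly to $x$, because $|u_N-y_N|\le|\varepsilon|MT/N$.

Let $t\in(0,T)$ be a point where $x$ is differentiable; almost every $t$ is such a point. For $\eta>0$, let $Q$ be the closed $\eta$-neighbourhood of $\mathcal G_\varepsilon(t,x(t))$. This is a closed convex set. Since $h$ and $G^\pm_\varepsilon$ are continuous, $G_\varepsilon$ maps some neighbourhood of $(t,x(t))$ into $Q$. Hence, for all small $\tau>0$ and all large $N$ in the subsequence,
$$\frac{y_N(t+\tau)-y_N(t)}{\varepsilon\tau}=\frac1\tau\int_t^{t+\tau}G_\varepsilon(s,u_N(s))\,ds\in Q .$$
Letting $N\to\infty$, then $\tau\to0$, then $\eta\to0$ gives $x'(t)\in\varepsilon\,\mathcal G_\varepsilon(t,x(t))$.

The $T$-periodic extension $x_\varepsilon$ of $x$ is therefore a solution of (1), and $|f(x_\varepsilon(0))|\le\omega(\varepsilon)\to0$. $\square$

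## 3. Proof of Theorem 1

For $z\in C$, the zeros of $h(\cdot,z)$ are isolated. In case (B) this is assumed. In case (A), the orbits for $\varepsilon=0$ are constant and $L_0^\pm=\partial_th$, so the zeros are simple. Thus (N) holds on $C$.

Let $V$ be an open ball centred at $a$ with $\overline V\subset U$. By excision, $\deg(f,V,0)\ne0$. Theorem 2, with $C$ in place of $D$, gives $T$-periodic solutions with $x_\varepsilon(0)\in\overline V$ and $f(x_\varepsilon(0))\to0$. Since $a$ is the only zero of $f$ in the compact set $\overline V$, it follows that $x_\varepsilon(0)\to a$. $\square$

**The solution is a classical crossing solution.** It starts in $C$, so by (A) or (B) it meets $\Sigma$ only at crossing points. For almost every $t$, the derivative of the Lipschitz function $t\mapsto h(t,x_\varepsilon(t))$ lies between the two numbers $L^\pm_\varepsilon(t,x_\varepsilon(t))$. This function is therefore strictly monotone near each of its zeros, and so has finitely many zeros per period. Between them, $x_\varepsilon$ is $C^1$ and satisfies (1) at every point.

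## 4. Comparison and scope

**Why the proof is simpler.** A proof through the Poincaré map needs the counterpart of Step 2: the displacement divided by $\varepsilon$ is close to $f$, so it has a zero. Before that, it must establish existence, uniqueness and continuous dependence for solutions passing through $\Sigma$.

Steps 1 and 3 above are essentially the usual proof of existence alone. By placing the degree argument between them, before the limit is taken, we eliminate uniqueness and continuous dependence of solutions. No crossing time is ever located or estimated, and cases (A) and (B) are handled together. The degree is applied only to continuous single-valued maps in $\mathbb R^n$.

**Sliding is allowed.** Consider
$$x'=\varepsilon\big(2-x-\operatorname{sign}(x-\cos t)\big)-\varepsilon^2,\qquad T=2\pi.$$
Condition (N) holds, $f$ is strictly decreasing, and $f(1)=0$. So Theorem 2 gives periodic solutions with $x_\varepsilon(0)\to1$. Theorem 1 does not apply: at $(t,x)=(0,1)$, the numbers $L^+_\varepsilon=-\varepsilon^2$ and $L^-_\varepsilon=2\varepsilon-\varepsilon^2$ have opposite signs for small $\varepsilon>0$.

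**Several zones.** The proof also covers first-order averaging with several zones, as considered in [3]. Let $S_1,\dots,S_m$ be disjoint open subsets of $(\mathbb R/T\mathbb Z)\times D$ whose closures cover it, and let $G^1_\varepsilon,\dots,G^m_\varepsilon$ be continuous in $(t,x,\varepsilon)$. Put $G_\varepsilon(p)=G^i_\varepsilon(p)$ for the least $i$ with $p\in\overline{S_i}$, and
$$\mathcal G_\varepsilon(p)=\operatorname{conv}\{G_\varepsilon^i(p):p\in\overline{S_i}\}.$$
Replace (N) by the condition that, for each $z$, the point $(t,z)$ lies in $\bigcup_iS_i$ for almost every $t$. Then (2) holds because the $S_i$ are open, and Steps 1–3 are unchanged.

## 5. Condition (N) cannot be omitted

This section is not needed for the proofs above. Suppose one assigned a value to $\operatorname{sign}(0)$, so that $f$ is always defined, and required (A) only for $\varepsilon\ne0$. The following example shows that Theorem 1 would then be false.

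Let $T=2\pi$ and $D=C=(-\frac14,\frac14)\times(-1,1)$. Choose an odd, $2\pi$-periodic $C^1$ function $g$ such that

- $g=0$ on $[0,\frac12]$;
- $g(t)=-(t-\frac12)^2$ on $[\frac12,1]$;
- $g\le-\frac14$ on $[1,\pi-\frac14]$;
- $g(t)=t-\pi$ on $[\pi-\frac14,\pi]$.

Choose an odd, $2\pi$-periodic continuous function $\beta$ that is positive on $(0,\frac12)$ and zero on $[\frac12,\pi]$. With $h=x_1-g(t)$, consider
$$x_1'=-\varepsilon x_1+\varepsilon^2(\cos t+\varepsilon\sin t),\qquad x_2'=\varepsilon\big(-x_2+\beta(t)\operatorname{sign}h\big).$$
The regularity hypotheses of Theorem 1 hold. On the support of $\beta$ we have $h(t,z)=z_1$, and $\beta$ has mean zero. So $f(z)=-2\pi z$ whatever value $\operatorname{sign}(0)$ has. Its only zero is $a=0$, with degree $1$.

On $\Sigma$ we have either $|t|<1$ or $|t-\pi|<\frac14$, modulo $2\pi$, and
$$L^+_\varepsilon=L^-_\varepsilon=-g'-\varepsilon g+\varepsilon^2(\cos t+\varepsilon\sin t).$$
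Let $0<|\varepsilon|<\frac12$. On the first interval this expression is positive, since $-g'\ge|g|$ and $\cos t>\frac12$. On the second it is negative, since $g'=1$ and $|g|<\frac14$. Thus every point of $\Sigma$ is a crossing point.

However, any $2\pi$-periodic solution has $x_1=\varepsilon^2\sin t$, and therefore $x_2'=\varepsilon(|\beta|-x_2)$. The mean of $x_2$ then equals the mean $b>0$ of $|\beta|$. Since $x_2'=O(\varepsilon)$, we get $x_2(0)=b+O(\varepsilon)$, which does not tend to $0$.
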